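# Unbounded refractive index of a disordered atomic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The refractive index of a dense random ensemble of two-level atoms has been found to saturate at $n\approx1.7$, because near-field interactions broaden the resonance. The known route to a large lossless index is to order the atoms into a crystal, where the index grows as the cube root of the density. Here we prove that positional order is not needed. For a transition with suitably balanced electric and magnetic dipole moments, the $1/r^3$ interaction vanishes for every pair of atoms. A completely random ensemble of such atoms reaches an index proportional to the cube root of the density, with arbitrarily small reflection and scattering loss. If the balance is missed by an amount $\beta$, an index of order $1/\beta$ remains attainable. We also prove that purely electric dipole atoms reach any real index at high density when their excited state is dressed at the magic angle. The results follow from error bounds on the full coupled-dipole equations and include all orders of multiple scattering.

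## I. Introduction

A resonant atom scatters light so strongly that packing many atoms into a cubic wavelength might be expected to give an enormous refractive index. Smooth-medium theories predict $n\propto\eta^{1/2}$, where $\eta$ is the number of atoms in a volume $k_0^{-3}$ and $k_0$ is the resonant wavevector. Andreoli *et al.* [1] found numerically that randomly placed atoms with a linearly polarized electric dipole transition instead saturate at $n\approx1.7$, with strong attenuation. They traced this to the $1/r^3$ near field, which spreads the resonance over a width proportional to $\eta$. The same mechanism dephases optical spin waves [2].

Later work overcame the limit by removing the disorder. A perfect crystal has a real index that grows as $\eta^{1/3}$ until chemistry sets in [3], and lattices also support negative refraction [4]. Sum rules tie a large index to a small bandwidth, but do not say which arrangements of atoms attain one [5]. Proposals based on atomic coherence or magnetoelectric coupling [6] treat the gas as a smooth medium, and so do not address the broadening found in Ref. [1].

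Here we keep the atoms identical, stationary, purely radiative and completely disordered, and change only the optical transition. We obtain three results:

1. For a two-level atom with balanced electric and magnetic moments, the index as defined in Ref. [1] reaches values proportional to $\eta^{1/3}$ with arbitrarily small loss. A random gas thus achieves the same power of the density as a crystal.
2. An error $\beta$ in the moments still permits an index proportional to $\min(\eta^{1/3},1/\beta)$.
3. Atoms with only electric dipole moments reach any real index if their excited sublevels are suitably dressed.

Several ingredients have precedents. Crossed electric and magnetic dipoles suppress backscattering [7], an effect proposed for atomic arrays and clusters [8]. Averaging dipolar couplings to zero is standard in magnetic resonance [9] and has been applied to dipolar gases [10]. Effective-medium limits for scalar point scatterers go back to Foldy and have rigorous versions [11]. To our knowledge, what is new is the cancellation of the optical near field as a route to high index, and the proof that it succeeds in a random gas despite arbitrarily close pairs.

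Section II sets up the scattering problem, Sec. III states the main result, and Sec. IV proves it. Section V treats dressed atoms. The longer calculations are in the appendices.

## II. Multiple scattering with a general dipole transition

We measure lengths in units of $1/k_0$ and frequencies in units of the single-atom decay rate $\Gamma_0$. The positions $\mathbf r_j$ form a Poisson process of density $\eta$ in a bounded region $V$, and $\langle\cdot\rangle$ denotes the average over positions. As in Ref. [1], the response is linear and the Green's function is evaluated at the atomic resonance.

The transition has electric and magnetic dipole moments proportional to complex vectors $\mathbf e$ and $\mathbf m$, with $|\mathbf e|^2+|\mathbf m|^2=1$. At detuning $\Delta$, the dipole amplitudes obey

$$-\Delta c_i-\sum_jG_{ij}c_j=F(\mathbf r_i),\tag{1}$$

where $F=\mathbf e^*\cdot\mathbf E_{\rm in}+\mathbf m^*\cdot\mathbf H_{\rm in}$, $G_{jj}=i/2$, and $G_{ij}=G(\mathbf r_i-\mathbf r_j)$ otherwise. Appendix A shows that

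$$G=g-i\,\mathbf s\cdot\nabla g+\tfrac32\,T:\nabla\nabla g,\qquad g(\mathbf r)=\frac{e^{ir}}{2r},\tag{2}$$

with

$$\mathbf s=3\,\mathrm{Re}(\mathbf e\times\mathbf m^*),\qquad T=\mathrm{Re}(\mathbf e\mathbf e^\dagger+\mathbf m\mathbf m^\dagger)-\tfrac13\mathbb I.\tag{3}$$

The entire $1/r^3$ near field is carried by the traceless tensor $T$. The model of Ref. [1] is the case $\mathbf e=\hat{\mathbf x}$, $\mathbf m=0$.

In each direction $\mathbf q$ the atom couples to a single polarization, with radiation pattern

$$W(\mathbf q)=\tfrac32\,|(\mathbb I-\mathbf q\mathbf q)\mathbf e-\mathbf q\times\mathbf m|^2=1+\mathbf s\cdot\mathbf q-\tfrac32\,\mathbf q\cdot T\mathbf q.\tag{4}$$

We describe the input by its amplitude $a(\mathbf q)$ in this polarization, normalized on the unit sphere to $\|a\|=1$. Then

$$F(\mathbf r)=\frac1{\sqrt{4\pi}}\int d^2\mathbf q\,\sqrt{W(\mathbf q)}\,a(\mathbf q)\,e^{i\mathbf q\cdot\mathbf r}.\tag{5}$$

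With $(Ba)_j=F(\mathbf r_j)$, the output amplitude and the optical theorem read

$$S(\Delta)a=a+iB^\dagger c,\qquad G-G^\dagger=iBB^\dagger.\tag{6}$$

The transmission into the input mode is the inner product $t=(a,Sa)$. Following Ref. [1], the index of a slab of thickness $d$ is defined by

$$\langle t(\Delta)\rangle=\exp\{i[n(\Delta)-1]d\}.\tag{7}$$

## III. Near-field cancellation and the refractive index

A purely electric transition cannot have $T=0$, because $\mathrm{Re}(\mathbf e\mathbf e^\dagger)$ has rank at most two. A magnetic moment supplies the missing direction. For the *balanced* moments

$$\mathbf e=\frac{\hat{\mathbf x}+i\hat{\mathbf z}}{\sqrt3},\qquad\mathbf m=\frac{\hat{\mathbf y}}{\sqrt3},\tag{8}$$

we have $T=0$ and $\mathbf s=\hat{\mathbf z}$, so that $G=G_0\equiv(1-i\partial_z)g$. Up to a rotation, this is the only kernel of the form (2) with $T=0$ that a two-level atom can have (Appendix A).

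To identify the candidate index, replace the atoms by a smooth dipole amplitude $u(\mathbf r)$ supported in $V$:

$$-\Delta u-\eta\,G_0*u=F.\tag{9}$$

Inside the medium, $\psi=-\Delta u$ satisfies $(\nabla^2+1)\psi+\chi(1-i\partial_z)\psi=0$, with $\chi=-2\pi\eta/\Delta$. An $x$-polarized plane wave along $+\hat{\mathbf z}$ enters a slab without reflection and propagates with

$$n=1+\chi=1-\frac{2\pi\eta}{\Delta}.\tag{10}$$

Smooth-medium predictions are exactly what failed in Ref. [1], so Eq. (10) needs proof. The remaining $1/r^2$ coupling between typical neighbors is of order $\eta^{2/3}$, which is small compared with $|\Delta|$ if $|\chi|\ll\eta^{1/3}$. The theorem below shows that this estimate survives close pairs and multiple scattering.

Let $V$ be the cylinder $r_\perp\le R$, $0\le z\le d$, with $R\ge1$. Fix a nonzero smooth function $A_0$ supported in the unit disc, and take the beam profile $A(\mathbf r_\perp)\propto(1+\nabla_\perp^2)A_0(\mathbf r_\perp/R)$. Its amplitude is

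$$a(\mathbf q)=\frac{\hat A(\mathbf k)}{(2\pi)^{3/2}}\,k_z\sqrt{\frac2{1+k_z}},\qquad\mathbf q=(\mathbf k,k_z),\quad k_z=\sqrt{1-k^2},\tag{11}$$

on the forward hemisphere, and zero on the backward one. Here $\hat A(\mathbf k)=\int Ae^{-i\mathbf k\cdot\mathbf r_\perp}d^2r_\perp$. Throughout, $C$ denotes constants that depend at most on $A_0$, unless stated otherwise.

**Theorem 1.** *Let $(\mathbf e,\mathbf m)$ lie within distance $\beta$ of the balanced moments (8). Choose a real $\chi$ with $|\chi|\ge1$, and set $\Delta_0=-2\pi\eta/\chi$, $L=1+|\chi|d$ and*

$$\xi=\Big(\frac{|\chi|^3}{\eta}\Big)^{1/2}+\frac{R\chi^2}{\eta}+\frac{L^4}{R^2}+\beta|\chi|+\beta^2\chi^2R^4.$$

*For $0<\theta\le1$, let $P(\Delta)$ be the normalized Lorentzian centered at $\Delta_0$ with half-width $\theta|\Delta_0|$. Then*

$$\int_{-\infty}^{\infty}d\Delta\,P(\Delta)\,\big\langle\|S(\Delta)a-e^{i\chi d}a\|^2\big\rangle\le CL\Big(\theta+\frac\xi\theta\Big).\tag{12}$$

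The detunings in Eq. (12) are real, and no artificial absorption has been added. The left side controls the whole output field, including reflection and speckle. For most configurations and most detunings in the window, the ensemble therefore acts as a transparent phase plate.

*Maximum index.* Fix any phase $M>0$ and tolerance $\epsilon>0$, and consider thicknesses $d\le M/|\chi|$. First choose $\theta$ small, then $R$ large, and finally $\kappa=\kappa(M,\epsilon)>0$ small. The right side of Eq. (12) is then below $\epsilon^4$ whenever

$$1\le|\chi|\le\kappa\,\min(\eta^{1/3},\,1/\beta).\tag{13}$$

By Markov's inequality, $|\langle t\rangle-e^{i\chi d}|\le\epsilon$ outside a set of detunings of weight $\epsilon^2$. At $d=M/|\chi|$, Eq. (7) thus gives $n-1=\chi[1+O(\epsilon/M)]$, where the error includes $\mathrm{Im}\,n$. For small $\epsilon$, the bound holds at a common detuning for a finite sequence of thicknesses with phase steps below one radian, which fixes the branch of the logarithm.

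For balanced atoms, the maximum index therefore grows at least as $\eta^{1/3}$. This is not a monolayer effect, since the slab is at least $M/\kappa$ interatomic spacings thick and $M$ is arbitrary. Taking $\chi<0$ gives equally large negative values of $n$.

*Fixed thickness.* One may instead hold $d$ fixed, for example at the value of $0.4$ wavelengths used in Ref. [1]. With $\beta=0$, $R=\eta^{3/7}$ and $\theta=\sqrt\xi$, the right side of Eq. (12) tends to zero for any $|\chi|=o(\eta^{1/7})$. The index again diverges while the loss vanishes.

*Other beams.* Since $S$ is unitary, replacing $a$ by $a'$ changes the root-mean-square error by at most $2\|a-a'\|$. The conclusions therefore extend to a weakly focused Gaussian beam much narrower than the cylinder.

## IV. Microscopic justification

We construct an approximate solution of Eq. (1) at complex detuning, where the equations are stable for every configuration. Causality and unitarity then carry the result to real detunings.

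### A. Stability at complex detuning

Let $\gamma=\mathrm{Im}\,\Delta>0$. If $(-\Delta-G)y=h$, then Eq. (6) gives

$$\gamma\|y\|^2+\tfrac12\|B^\dagger y\|^2=-\mathrm{Im}(y,h).\tag{14}$$

In particular, Eq. (1) has a unique solution. Taking $y=c$ and $h=Ba$, we find

$$\|Sa\|^2=1-2\gamma\|c\|^2.\tag{15}$$

Hence $S$ is an analytic contraction in the upper half-plane. It is unitary on the real axis, apart from at most finitely many removable singularities.

Now let $\tilde c$ be any trial vector, with residual $h=(-\Delta-G)\tilde c-Ba$. Applying Eq. (14) to $y=\tilde c-c$ gives

$$\|\tilde c-c\|\le\frac{\|h\|}\gamma,\qquad\|B^\dagger(\tilde c-c)\|^2\le\frac{\|h\|^2}{2\gamma}.\tag{16}$$

These bounds hold however close the atoms are.

### B. Granularity and close pairs

The obvious trial vector $u(\mathbf r_j)$ has an infinite mean-square residual, because $1/r^2$ is not square integrable at the origin. We therefore set the trial amplitude to zero on close pairs and compensate on the other atoms. The pairs remain in Eq. (1), and Eq. (16) accounts for their effect.

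Choose $0<p\le1$ and define a radius $b$ by $\frac{4\pi}3\eta b^3=p$. Let $I_j=1$ if atom $j$ has no neighbor within distance $b$, and $I_j=0$ otherwise. The probability of being isolated in this sense at $\mathbf r$ is $\zeta(\mathbf r)\ge e^{-p}$. For $u\in L^2(V)$, define

$$\tilde c_j=\frac{I_j\,u(\mathbf r_j)}{\zeta(\mathbf r_j)}.\tag{17}$$

**Lemma.** *Let $\eta\ge1$ and $D\ge\max(1,\mathrm{diam}\,V)$. Let $G$ have the form (2), and let $G_0=g-i\mathbf s_0\cdot\nabla g$ with $|\mathbf s_0|\le1$. Suppose that $|\mathbf s-\mathbf s_0|+|T|\le C\beta$ with $\beta\le1$. Then*

$$\langle\|\tilde c\|^2\rangle\le3\eta\|u\|^2,\qquad\Big\langle\sum_j|\tilde c_j-u(\mathbf r_j)|^2\Big\rangle\le2p\eta\|u\|^2,\tag{18}$$

*and for any function $f$,*

$$\Big\langle\sum_jf(\mathbf r_j)\tilde c_j\Big\rangle=\eta\int fu,\qquad\mathrm{Var}\sum_jf(\mathbf r_j)\tilde c_j\le19\,\eta\int|fu|^2.\tag{19}$$

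*If $h_0=-\Delta u-\eta G_0*u-F$ is the residual of the smooth equation in $V$, then*

$$\langle\|h\|^2\rangle\le C\eta\|h_0\|^2+C\eta\Big[p|\Delta|^2+\eta D+\frac\eta b+\beta^2\eta^2\Big(\frac1p+D^4\Big)\Big]\|u\|^2.\tag{20}$$

The proof is in Appendix B. The term $\beta^2\eta^2/p$ is the contribution of the near field. When $\beta\sim1$, no choice of $p$ makes the bracket small compared with $|\Delta|^2$ at large $\chi$, which is consistent with Ref. [1].

### C. Return to real detunings

We now prove Theorem 1. The left side of Eq. (12) is at most 4, so we may assume $\xi<1$ and $\theta L<1$. These imply $\eta>1$, $\beta<1$ and $d<R$, so we can take $D=3R$.

Set $\gamma=\theta|\Delta_0|$, $\Delta_c=\Delta_0+i\gamma$ and $\chi_c=-2\pi\eta/\Delta_c$. Then $\mathrm{Im}\,\chi_c>0$, $|\chi_c|\le|\chi|$ and $|\chi_c-\chi|\le\theta|\chi|$.

For a bounded analytic function in the upper half-plane, the average with weight $P$ equals the value at $\Delta_c$. Unitarity on the real axis and Eq. (15) then give, for each configuration,

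$$\begin{aligned}\int d\Delta\,P\,\|Sa-e^{i\chi d}a\|^2&=2-2\,\mathrm{Re}\big(e^{i\chi d}a,S(\Delta_c)a\big)\\&=2\gamma\|c\|^2+\|S(\Delta_c)a-e^{i\chi d}a\|^2,\end{aligned}$$

where $c$ is evaluated at $\Delta_c$. By Eq. (16), this is at most

$$C\Big[\gamma\|\tilde c\|^2+\frac{\|h\|^2}\gamma+\|a+iB^\dagger\tilde c-e^{i\chi d}a\|^2\Big].\tag{21}$$

We build $\tilde c$ from the choices

$$u=-\frac{A(\mathbf r_\perp)\,e^{i(1+\chi_c)z}}{\Delta_c},\qquad p=\Big(\frac{|\chi|^3}\eta\Big)^{1/2}+\beta|\chi|<1.$$

Appendix C shows that

$$\|u\|^2\le\frac{Cd}{|\Delta_c|^2},\qquad\|h_0\|^2\le Cd\Big(\frac{L^4}{R^4}+\beta^2\Big),\tag{22}$$

$$\|a+i\langle B^\dagger\tilde c\rangle-e^{i\chi_cd}a\|^2\le C\Big(\frac{L^4}{R^2}+\beta^2L^2\Big).\tag{23}$$

It remains to average the three terms of Eq. (21).

*First term.* Equations (18) and (22) give $\gamma\langle\|\tilde c\|^2\rangle\le C\theta L$.

*Second term.* Our choice of $p$ gives

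$$\frac{\chi^2}{\eta b}\le C\Big(\frac{|\chi|^3}\eta\Big)^{1/2},\qquad\frac{\beta^2\chi^2}p\le\beta|\chi|.$$

The bracket in Eq. (20) is therefore at most $C\xi|\Delta_c|^2$. Hence $\langle\|h\|^2\rangle\le C\eta d\xi$, and $\langle\|h\|^2\rangle/\gamma\le CL\xi/\theta$.

*Third term.* By Eq. (19), the fluctuations of $B^\dagger\tilde c$ contribute at most $C\eta\|u\|^2\le CL\xi$. The mean contributes Eq. (23), which is at most $CL\xi/\theta$ because $\theta L<1$. Replacing $\chi_c$ by $\chi$ costs at most $C\theta^2L^2\le C\theta L$.

Adding these estimates proves Eq. (12). ∎

### D. Samples of arbitrary shape

The agreement with the smooth medium also holds atom by atom in the bulk. Take balanced atoms in any region $V$, with $\eta\ge1$. Let the detuning be complex, with $\mathrm{Im}\,\Delta=\theta|\Delta|$ and $|\chi|^3\le\eta$. This describes a probe with an exponentially rising envelope.

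Let $u$ solve Eq. (9) exactly, so that $h_0=0$. With $p=(|\chi|^3/\eta)^{1/2}$, Eqs. (16), (18) and (20) give

$$\frac{\langle\sum_j|c_j-u(\mathbf r_j)|^2\rangle}{\langle\sum_j|u(\mathbf r_j)|^2\rangle}\le\frac C{\theta^2}\Big[\Big(\frac{|\chi|^3}\eta\Big)^{1/2}+\frac{D|\chi|^2}\eta\Big].\tag{24}$$

In any fixed sample, the dipoles thus follow a wave with index (10) as long as $|\chi|\ll\theta^{4/3}\eta^{1/3}$.

## V. Dressed electric dipole atoms

The near field can also be removed by letting an electric dipole sample all three directions in time. Consider a $J=0\to J'=1$ transition, and define

$$\mathbf v(\tau)=\sqrt{\tfrac23}\,\mathbf e_++\sqrt{\tfrac13}\,e^{i\Omega\tau}\hat{\mathbf z},\qquad\mathbf e_+=\frac{\hat{\mathbf x}+i\hat{\mathbf y}}{\sqrt2}.$$

This is a Floquet state, with zero quasienergy, of the excited-state Hamiltonian

$$\mathcal H(\tau)=\tfrac\Omega2\,(\mathbb I-\mathbf v\mathbf v^\dagger)-\Omega\,\hat{\mathbf z}\hat{\mathbf z}^\dagger.$$

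The Hamiltonian consists of static sublevel shifts and one coupling, at frequency $\Omega$, between $m=0$ and $m=+1$. In the steady state, the dipoles are $e^{-i\Delta\tau}\mathbf c_j(\tau)$ with periodic $\mathbf c_j$, and

$$(\mathcal Q-\Delta)\,\mathbf c_i-\sum_j\mathsf G_{ij}\mathbf c_j=\mathbf E_{\rm in}(\mathbf r_i),\qquad\mathcal Q=\mathcal H-i\partial_\tau.\tag{25}$$

Here $\mathsf G=\frac32(\mathbb I+\nabla\nabla)g$ is the full Green's tensor, and $\mathsf G_{jj}=\frac i2\mathbb I$. We assume that $\Omega$ is far below the optical frequency, so the same tensor applies to all sidebands.

Since $\mathsf G$ is symmetric, the time average of $\mathbf v^\dagger\mathsf G\mathbf v$ is $\frac13\mathrm{Tr}\,\mathsf G=g$. The dressed transition therefore has a scalar interaction with no near field. It couples to the polarization $\boldsymbol\varepsilon(\mathbf q)=\sqrt{3/2}\,(\mathbb I-\mathbf q\mathbf q)\mathbf v$, which for $\mathbf q=\hat{\mathbf z}$ is simply monochromatic $\sigma_+$ light.

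Close pairs still couple to the other dressed states at a rate exceeding $\Omega$, so those states cannot simply be dropped. The next theorem retains them.

**Theorem 2.** *Fix a bounded region $V$ and an input $a$. Let $\eta\to\infty$ with $\Omega/(\eta\ln^4\eta)\to\infty$. Then the scattering matrix of Eq. (25), including all sidebands, satisfies*

$$\int_{-\infty}^\infty\frac{d\delta}{1+\delta^2}\,\big\langle\|S(\eta\delta)a-S_0(\delta)a\|^2\big\rangle\longrightarrow0.\tag{26}$$

*On the polarization $\boldsymbol\varepsilon$, $S_0$ is the scattering matrix of the scalar Helmholtz equation for a homogeneous body $V$ with*

$$n^2=1-\frac{2\pi}\delta.$$

*On the orthogonal polarizations, $S_0$ is the identity.*

The proof is in Appendix D. As $\delta$ ranges over negative values, $n$ takes every real value above one. At normal incidence on a wide slab, $S_0$ describes $\sigma_+$ light crossing an ordinary lossless dielectric with this index.

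## VI. Conclusions

We have shown that disorder alone does not bound the refractive index of an atomic medium. Once the near field is cancelled, a random gas supports an arbitrarily large index with arbitrarily small loss. For balanced two-level atoms, the index reaches the power $\eta^{1/3}$ previously obtained for crystals.

The results have definite limits. They do not alter the value $1.7$ found for the undressed electric dipole atoms of Ref. [1]. We have not evaluated the constants or proved a matching upper bound, and the statements on the real axis hold for most detunings, not for each one. The large index (10) applies to propagation along $\mathbf s$, while a counter-propagating wave sees $n=1$. Atomic motion and chemistry lie outside the model.

Transitions with comparable electric and magnetic moments occur in erbium ions [12], but we know of no emitter that realizes Eq. (8). Doing so requires breaking both inversion and time-reversal symmetry, so the dressed scheme may be the more accessible one. It would be interesting to determine whether either scheme also suppresses spin-wave dephasing [2], or restores the Anderson localization that is present for scalar waves but absent for vector light [13].

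## Appendix A: The interaction kernel

We use units in which the vacuum impedance is one. A dipole of unit amplitude radiates the standard fields (see, e.g., Ref. [14])

$$\mathbf E=\tfrac32\big[(\mathbb I+\nabla\nabla)g\,\mathbf e+i\nabla g\times\mathbf m\big],\qquad\mathbf H=\tfrac32\big[(\mathbb I+\nabla\nabla)g\,\mathbf m-i\nabla g\times\mathbf e\big].$$

In $G=\mathbf e^*\cdot\mathbf E+\mathbf m^*\cdot\mathbf H$, the cross terms sum to $-i\mathbf s\cdot\nabla g$. The other terms give $\frac32[g+(T+\frac13\mathbb I):\nabla\nabla g]$. Using $\nabla^2g=-g$ for $r>0$ yields Eq. (2).

Because $\sin r/r$ is the angular average of $e^{i\mathbf q\cdot\mathbf r}$,

$$G(\mathbf r)-G(-\mathbf r)^*=\frac i{4\pi}\int d^2\mathbf q\,W(\mathbf q)\,e^{i\mathbf q\cdot\mathbf r}.$$

The angular average of $W$ is one, which matches $G_{jj}=i/2$. This proves the optical theorem in Eq. (6).

Suppose that $T=0$. The $3\times4$ matrix $\sqrt3\,(\mathrm{Re}\,\mathbf e,\mathrm{Im}\,\mathbf e,\mathrm{Re}\,\mathbf m,\mathrm{Im}\,\mathbf m)$ then has orthonormal rows, and we complete it to an orthogonal matrix $O$. Let $J$ be the antisymmetric matrix with $J_{13}=J_{24}=1$ and no other entries above the diagonal. Then $OJO^T$ is antisymmetric and orthogonal, and its upper $3\times3$ block has entries $\epsilon_{ijk}s_k$. The squared entries of $OJO^T$ sum to 4, of which the last row and column contribute 2. Hence $|\mathbf s|=1$.

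## Appendix B: Proof of the Lemma

We use the Mecke formula for a Poisson process $X$ [15],

$$\Big\langle\sum_jf(\mathbf r_j,X\setminus\mathbf r_j)\Big\rangle=\eta\int_Vd^3r\,\langle f(\mathbf r,X)\rangle.$$

Let $I(\mathbf r)$ indicate that $X$ has no point within distance $b$ of $\mathbf r$. Then $\langle I/\zeta\rangle=1$, $\langle I^2/\zeta^2\rangle=1/\zeta\le3$, and $\langle(I/\zeta-1)^2\rangle\le e^p-1\le2p$. These give Eq. (18) and the mean in Eq. (19).

Applying the formula twice shows that the variance in Eq. (19) equals

$$\eta\int\frac{|fu|^2}\zeta+\eta^2\iint(fu)(\mathbf r)\,(fu)^*(\mathbf r')\,[g_2(\mathbf r,\mathbf r')-1].$$

Here $g_2$ is the pair correlation of isolated atoms. It vanishes at separations up to $b$, lies in $[1,e^p]$ between $b$ and $2b$, and equals one beyond $2b$. Thus $|g_2-1|\le2$ on a ball of volume $8p/\eta$, and $g_2-1=0$ outside it. The variance is at most $(3+16p)\eta\int|fu|^2$, as claimed.

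For the residual, let $\sigma=\sum_j\tilde c_j\delta_{\mathbf r_j}$. Superscripts $>$ and $<$ will restrict a kernel to $r>b$ and $r\le b$. Inserting an atom at $\mathbf r$ sets the trial amplitudes within distance $b$ to zero and leaves the others unchanged. The inserted atom therefore sees the field $G^>*\sigma$, and its residual is

$$\begin{aligned}h(\mathbf r)={}&h_0-\Delta u\Big(\frac I\zeta-1\Big)-\frac{iuI}{2\zeta}+\eta\,G_0^<*u\\&-G_0^>*(\sigma-\eta u)-(G-G_0)^>*\sigma.\end{aligned}$$

By the Mecke formula, $\langle\|h\|^2\rangle=\eta\int_V\langle|h(\mathbf r)|^2\rangle$. We bound the mean-square $L^2(V)$ norm of each term after $h_0$, in units of $\|u\|^2$.

- The two local terms contribute at most $2p|\Delta|^2$ and $1$.
- Since $|G_0|\le C(r^{-1}+r^{-2})$ and $b<1$, we have $\int|G_0^<|\le Cb$. By Young's inequality, the next term contributes at most $C\eta^2b^2\le C\eta/b$.
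- By Eq. (19), the fluctuation term contributes at most $19\eta\int_{b<r\le D}|G_0|^2\le C\eta(D+1/b)$.

For the last term, write $G-G_0=\mathcal N+G'$ with $\mathcal N=\frac34T:\nabla\nabla(1/r)$. Expanding $e^{ir}$ near the origin shows that $|G'|\le C\beta(r^{-1}+r^{-2})$. The mean of $G'^>*\sigma$ contributes at most $C\beta^2\eta^2D^4$, and its variance is bounded as in the previous item.

To treat $\mathcal N$, let $\phi$ be the uniform probability density on the ball of radius $b$. The potential $\phi*(1/r)$ is continuously differentiable. It equals $1/r$ outside the ball and is an isotropic quadratic inside. Because $T$ is traceless,

$$\mathcal N^>=\tfrac34\,T:\nabla\nabla\,[\phi*(1/r)].$$

The Fourier symbol of $\frac34T:\nabla\nabla(1/r)$ is bounded by $3\pi|T|$. Plancherel's theorem and Eq. (19) then give

$$\langle\|\mathcal N^>*\sigma\|^2\rangle\le C\beta^2\langle\|\phi*\sigma\|^2\rangle\le C\beta^2\eta^2\Big(1+\frac{19}p\Big)\|u\|^2.$$

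Summing the contributions proves Eq. (20). ∎

## Appendix C: Diffraction estimates

Our beam has $\hat A=k_z^2Z\,\hat A_0(R\mathbf k)$ for a normalization constant $Z$. The function $\hat A_0$ is entire and not identically zero, so $\|a\|=1$ implies $|Z|\le CR$. Consequently

$$\int d^2k\,k^{2l}\,|\hat A/k_z^2|^2\le CR^{-2l},\qquad l=0,1,\dots,4.\tag{C1}$$

This gives $\|A\|\le C$, and hence the first bound in Eq. (22).

For $k>1$ we choose $\mathrm{Im}\,k_z>0$. For all $k$, and for $0\le z\le d$, we then have $|1-k_z|\le k^2$ and $|e^{ik_zz}-e^{iz}|\le k^2d$. The transverse Fourier transform of $G_0$ is

$$\hat G_k(z)=i\pi\,(k_z^{-1}+\mathrm{sgn}\,z)\,e^{ik_z|z|},$$

and so $|\hat G_k-\hat G_{k=0}|\le\pi k^2(|k_z|^{-1}+2d)$ for $|z|\le d$. At $k=0$, with $n=1+\chi_c$,

$$\frac{\chi_c}{2\pi}\int_0^d\hat G_{k=0}(z-z')\,e^{inz'}dz'=e^{inz}-e^{iz}.$$

For balanced atoms, Eqs. (5) and (11) give $\hat F=\hat A\,e^{ik_zz}$ for $k<1$, and $\hat F=0$ otherwise. Therefore

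$$\hat h_0=\hat A\Big[e^{iz}-\mathbf 1_{k<1}e^{ik_zz}-\frac{\chi_c}{2\pi}\int_0^d(\hat G_k-\hat G_{k=0})(z-z')\,e^{inz'}dz'\Big].$$

Using $|e^{inz'}|\le1$ and $1+d\le L$, we obtain $|\hat h_0|\le CL^2k^2(1+|k_z|^{-1})|\hat A|$. Equation (C1) gives $\|h_0\|^2\le CdL^4/R^4$.

By Eq. (4), an error $\beta$ in the moments changes $\sqrt W$ by at most $C\beta$. It thus changes $\hat F$ by at most $C\beta|\hat A|$, which completes the proof of Eq. (22).

Finally, put $\alpha=(2\pi)^{-3/2}\hat A$. By Eq. (19), the mean scattered amplitude in the direction $\mathbf q=(\mathbf k,\pm k_z)$ is

$$i\langle B^\dagger\tilde c\rangle=\alpha\sqrt{\frac W2}\;i\chi_c\int_0^de^{i(n\mp k_z)z}dz.$$

For balanced atoms, $W=1\pm k_z$. In the forward hemisphere, the amplitude is $\alpha[e^{i\chi_cd}-1+O(k^2L^2)]$, while $a=\alpha[1+O(k^2)]$. In the backward hemisphere, $W\le k^2$ and the amplitude is at most $kL|\alpha|$. An error in the moments adds at most $C\beta L|\alpha|$. Integrating the squares with $d^2\mathbf q=d^2k/k_z$ and using Eq. (C1) proves Eq. (23).

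## Appendix D: Proof of Theorem 2

**Setting.** We use the time-averaged inner product on periodic vector functions. Removing the phase $e^{i\Omega\tau}$ from the $z$ component turns $\mathcal Q$ into $\frac\Omega2[\mathbb I-\mathbf v(0)\mathbf v(0)^\dagger]-i\partial_\tau$. Its eigenvalues are multiples of $\Omega/2$, and its kernel is spanned by $\mathbf v$. If $\Pi$ projects onto the complement of $\mathbf v$, then $\|\mathcal Q^{-1}\Pi\|=2/\Omega$.

The amplitude $a(\mathbf q)$ is now a periodic vector transverse to $\mathbf q$, and

$$\mathbf E_{\rm in}(\mathbf r)=\sqrt{\frac3{8\pi}}\int d^2\mathbf q\;a(\mathbf q)\,e^{i\mathbf q\cdot\mathbf r},\qquad(Ba)_j=\mathbf E_{\rm in}(\mathbf r_j).$$

Again $\mathsf G-\mathsf G^\dagger=iBB^\dagger$. Since $\mathcal Q$ is self-adjoint with compact resolvent, Eqs. (14)–(16) remain valid, and $S$ is defined for almost every real detuning.

Let $B_0a=(\mathbf v,\mathbf E_{\rm in})$, regarded as a function on $V$, and define

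$$-\delta\,U-g*U=B_0a,\qquad S_0a=a+iB_0^\dagger U.$$

For $\psi=-\delta\,U$, this is the Lippmann–Schwinger equation with $n^2-1=-2\pi/\delta$, so $S_0$ is the operator in the theorem. The argument of Eq. (15) shows that $S_0$ is a contraction for $\mathrm{Im}\,\delta>0$. It also preserves norms at all but countably many real $\delta$, because convolution with $g$ is compact on $L^2(V)$.

**Complex detuning.** Fix $\mathrm{Im}\,\delta>0$ and $0<p<1$, and set $\Delta=\eta\delta$. Constants may now depend on $V$, $\delta$ and $a$. The function $U$ is bounded, since $g$ is locally square integrable.

Let $\varphi_j$ be the trial vector (17) built from $u=U/\eta$, so that $|\varphi_j|\le C/\eta$. Put $\Lambda=\ln\eta$ and $p'=p^3/\Lambda^2$, and let $I_j'$ indicate isolation at the radius $b'$ that corresponds to $p'$. We take

$$\tilde{\mathbf c}_j=\varphi_j\mathbf v+I_j'\,\mathcal Q^{-1}\mathbf y_j,\qquad\mathbf y_j=\Pi\big[(\mathsf G\varphi\mathbf v)_j+\mathbf E_{\rm in}(\mathbf r_j)\big].$$

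Its residual in Eq. (25) is exactly

$$h_j\mathbf v-(1-I_j')\,\mathbf y_j-\big[(\Delta+\mathsf G)\,I'\mathcal Q^{-1}\mathbf y\big]_j,\tag{D1}$$

where $h$ is the scalar residual of $\varphi$ for the kernel $g$. The Lemma, with $\mathbf s_0=0$, $\beta=0$ and $h_0=0$, gives $\langle\|h\|^2\rangle\le C\eta\,[p+o(1)]$.

Suppose that a vector $\mathbf x$ is supported on atoms isolated at radius $b$. These atoms are more than $b$ away from every other atom, so at most $C(r/b)^3$ of them lie within a distance $r\ge b$ of any given atom. Summing $|\mathsf G|\le C/r^3$ over dyadic shells gives, for large $\eta$,

$$\max_j|(\mathsf G\mathbf x)_j|\le C\Lambda b^{-3}\max_j|\mathbf x_j|.$$

The same bound holds with $b'$ in place of $b$. It follows that $|\mathbf y_j|\le C\Lambda/p$.

An atom has $I_j'=0$ with probability at most $p'$. The second term of Eq. (D1) therefore has mean-square norm at most $C\eta p'\Lambda^2/p^2=C\eta p$. Each entry of the third term is bounded by

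$$\frac{C\eta\Lambda^2}{pp'\Omega}=\frac{C\eta\Lambda^4}{p^4\Omega}\longrightarrow0.$$

Since $\gamma=\eta\,\mathrm{Im}\,\delta$, Eq. (16) gives $\langle\|B^\dagger(\tilde{\mathbf c}-\mathbf c)\|^2\rangle\le Cp+o(1)$.

By Eq. (19), $\langle B^\dagger\varphi\mathbf v\rangle=B_0^\dagger U$. The rest of $B^\dagger\tilde{\mathbf c}$ has mean norm at most $C\eta\Lambda/(p\Omega)$, which tends to zero. Taking $\eta\to\infty$ and then $p\to0$, we conclude that $\langle S(\eta\delta)a\rangle\to S_0(\delta)a$ throughout the upper half-plane.

**Real detuning.** These functions are analytic and bounded by one, so the convergence just proved is convergence of all Lorentzian averages of their boundary values. Lorentzians span a dense subspace of $L^1(\mathbb R)$. The boundary values therefore converge when integrated against any integrable vector-valued function, and in particular against $S_0(\delta)a/(1+\delta^2)$.

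On the real axis, $\|Sa\|\le1=\|S_0a\|$ almost everywhere. The integral in Eq. (26) is thus at most

$$2\pi-2\,\mathrm{Re}\int\frac{d\delta}{1+\delta^2}\,\big(S_0a,\langle Sa\rangle\big),$$

which tends to zero. ∎
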